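\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\pimin}{\pi_{\min}}
\newcommand{\pimax}{\pi_{\max}}
\newcommand{\GV}{\Delta\Phi}
\newcommand{\LV}{\delta\Phi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf A Short Proof of the Mixing Time Bound\\ for Logit Dynamics in Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the logit dynamics with inverse noise $\beta$ for a potential game
with $n$ players, at most $m$ strategies per player and maximum potential difference $\GV$
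has mixing time at most
$n e^{\beta\GV}\left(2\log\frac1\eps+\beta\GV+n\log m\right)$.
This implies the main upper bound of Auletta, Ferraioli, Pasquale, Penna and Persiano,
with a factor $m$ to spare.

The proof uses the Pythagorean identity and the Cauchy--Schwarz inequality. It needs no
eigenvalues, no comparison of Markov chains, no functional inequality and no reversibility.
In particular it applies unchanged to games without a potential, with $e^{\beta\GV}$ replaced
by the ratio between the largest and the smallest stationary probability.

Finally, we include brief proofs of the matching lower bound and of the exact exponential
growth rate of the mixing time for large $\beta$.
\end{abstract}

\section{Introduction}
An equilibrium is informative about a system of selfish agents only if the agents get close to
it in reasonable time. For the \emph{logit dynamics} of Blume~\cite{Blume}, in which one random
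player at a time makes a noisy best response, the equilibrium is the stationary distribution of
a Markov chain, and the time in question is the \emph{mixing time} of that chain.

Auletta, Ferraioli, Pasquale, Penna and Persiano~\cite{AFPPP} determined how large this time can
be in a potential game. Their main upper bound \cite[Theorem~3.4]{AFPPP} states that, for $n$
players with at most $m$ strategies each, maximum potential difference $\GV$ and any inverse
noise $\beta\geq0$,
\begin{equation}\label{eq:original}
\tm(\eps)\leq 2mn\,e^{\beta\GV}\left(\log\frac1\eps+\beta\GV+n\log m\right).
\end{equation}
The statement is elementary, so one may ask: (1) How little is needed to prove it?
(2) Which properties of the dynamics are responsible for it?

In Section~\ref{sec:potential} we derive \eqref{eq:original} from one property:
\emph{a player who updates forgets her old strategy}. Let $h$ be the difference between the
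current distribution and the stationary one. Averaging over one player after another writes $h$
as $d_1+\dots+d_n$, where $d_i$ is erased by an update of player $i$. So, just before player $i$
moves, we may subtract any multiple of $d_i$ from $h$ without affecting the outcome. A small
multiple makes $h$ shorter on average over $i$, as one sees by expanding a square.
Lemmas~\ref{le:contraction} and~\ref{le:splitting} carry this out, and together they are the
whole proof.

The potential serves only to evaluate the stationary distribution. Hence the same two lemmas
bound the mixing time for every strategic game, as we record in Section~\ref{sec:general}.

\paragraph{Related works.}
The proof of \eqref{eq:original} in~\cite{AFPPP} shows that the eigenvalues of the chain are
non-negative, bounds the relaxation time at $\beta=0$ by a coupling, transfers the bound to
$\beta>0$ by the path comparison theorem, and then passes from relaxation time to mixing time.
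More recently, Maddux, Ouhamma and Kamgarpour~\cite{MOK} bounded the mixing time through a
log-Sobolev constant, with a larger exponent in $\beta$.

The simplest earlier route that we know treats the Gibbs measure as a bounded perturbation of
the uniform measure. Its entropy version is written out by Caputo, Menz and Tetali
\cite[Lemma~2.2]{CMT}. In the variance version one
\begin{itemize}
\item[(a)] proves the Efron--Stein inequality~\cite{ES} for the uniform measure;
\item[(b)] applies the perturbation argument of Holley and Stroock~\cite{HS87} to the variance,
and again to the conditional variances;
\item[(c)] shows that single-player updates are orthogonal projections in $L^2(\pi)$, which
identifies the Dirichlet form and excludes negative eigenvalues;
\item[(d)] converts the resulting Poincar\'e inequality into decay of the $\chi^2$-distance.
\end{itemize}
With careful bookkeeping this route also removes the factor $m$ from \eqref{eq:original}, and its
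entropy version improves the factor in parentheses. We therefore claim novelty for the proof and
not for the numerical bound. Of (a)--(d) we keep only the Pythagorean identity that opens the
martingale proof of~(a). The rest of (a), the variational formula for the variance behind (b),
and all of (c) and (d) are replaced by one use of Cauchy--Schwarz and the expansion of a square.
Step~(c) is unavailable for general games, and our proof covers them at no extra cost.

The ingredients have a history. Deducing a convergence rate from a \emph{stable splitting} of the
error is a basic idea in the theory of Schwarz methods; see Lions~\cite{Lions} and, for random
order, Griebel and Oswald~\cite{GO}. For potential games, the existence of our splittings is the
Hilbert space dual of the Poincar\'e inequality; the saving comes from constructing and using
them directly. Closest in spirit is the work of Ascolani, Lavenant and Zanella~\cite{ALZ} on the
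Gibbs sampler for log-concave densities. They too alter the current distribution in the
coordinate about to be resampled, using triangular transport maps and relative entropy.
Lemma~\ref{le:contraction} is a linear analogue of that idea. Its Cauchy--Schwarz step is the usual
data processing inequality for the $\chi^2$-distance, a distance applied to non-reversible
chains by Fill~\cite{Fill}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes the notation. The proof of \eqref{eq:original} ends with
Theorem~\ref{th:main}. The rest of Section~\ref{sec:potential} treats the lower bound and large
$\beta$, and Section~\ref{sec:general} treats arbitrary games. We do not revisit the results
of~\cite{AFPPP} on small $\beta$, dominant strategies or graphical coordination games.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Games.}
Player $i\in\{1,\dots,n\}$ has a set $S_i$ of at most $m$ strategies and a utility
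$u_i\colon S\to\mathbb{R}$, where $S=S_1\times\dots\times S_n$ is the set of \emph{profiles}.
The \emph{$i$-line} $L_i(\x)$ consists of the profiles that agree with $\x$ outside coordinate
$i$. For each $i$, the $i$-lines partition $S$. A \emph{path} is a sequence of profiles in which
consecutive terms differ in exactly one coordinate.

A function $\Phi\colon S\to\mathbb{R}$ is a \emph{potential} for the game if
$u_i(\y)-u_i(\x)=\Phi(\x)-\Phi(\y)$ for all $i$, $\x$ and $\y\in L_i(\x)$.
We put $\GV=\max\Phi-\min\Phi$, and we let $\LV$ be the largest change of $\Phi$ caused by
changing one coordinate.

\paragraph{Logit dynamics.}
For $\beta\geq0$, an update of player $i$ is given by the stochastic matrix
$$
P_i(\x,\y)=\frac{e^{\beta u_i(\y)}}{\sum_{\z\in L_i(\x)}e^{\beta u_i(\z)}}
\quad\text{if }\y\in L_i(\x),\qquad P_i(\x,\y)=0\quad\text{otherwise}.
$$
The logit dynamics is the Markov chain with transition matrix $P=\frac1n\sum_iP_i$.
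It is irreducible, so it has a unique stationary distribution $\pi$, which is positive.
Let $\pimin$ and $\pimax$ be the extreme values of $\pi$. For $0<\eps<1$, the mixing time
$\tm(\eps)$ is the least integer $t\geq0$ such that, for every $\x$,
$$
\tv{P^t(\x,\cdot)-\pi}:=\frac12\sum_\y\left|P^t(\x,\y)-\pi(\y)\right|\leq\eps .
$$

In a potential game, $\pi(\x)$ is proportional to $e^{-\beta\Phi(\x)}$. Indeed, $P_i(\x,\cdot)$
is this distribution conditioned on $L_i(\x)$, so every $P_i$ preserves it. Hence
\begin{equation}\label{eq:gibbs}
\frac{\pimax}{\pimin}=e^{\beta\GV}
\qquad\text{and}\qquad
\frac1{\pimin}\leq m^ne^{\beta\GV}.
\end{equation}

\paragraph{Further notation.}
Logarithms are natural. Functions $h\colon S\to\mathbb{R}$ are row vectors, and $1_\x$ is the
indicator of $\x$. We call $h$ \emph{zero-sum} if $\sum_\x h(\x)=0$, and we set
$$
\langle g,h\rangle=\sum_\x\frac{g(\x)h(\x)}{\pi(\x)},\qquad \|h\|^2=\langle h,h\rangle .
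$$

\subsection{Proof techniques}
Call $d\colon S\to\mathbb{R}$ \emph{$i$-balanced} if it sums to zero on every $i$-line.
Rows of $P_i$ indexed by the same $i$-line are equal, and therefore
\begin{equation}\label{eq:forget}
dP_i=0\qquad\text{for every $i$-balanced $d$.}
\end{equation}
A \emph{$C$-splitting} of $h$ is a decomposition
$$
h=d_1+\dots+d_n\qquad\text{with each $d_i$ $i$-balanced and}\qquad
\sum_i\|d_i\|^2\leq C\|h\|^2 .
$$
Every upper bound below is obtained by exhibiting a splitting.

\section{Potential games}\label{sec:potential}
We first show that splittings control the mixing time. We then construct one that is useful for
every $\beta$, and another that is sharper for large $\beta$.

\subsection{Contraction of the logit dynamics}

\begin{lemma}\label{le:contraction}
Let $C\geq1$, and suppose that every zero-sum $h$ has a $C$-splitting. Then, for every
zero-sum~$h$,
\begin{equation}\label{eq:contraction}
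\|hP\|^2\leq\left(1-\frac1{nC}\right)\|h\|^2 .
\end{equation}
Consequently, $\tm(\eps)\leq nC\log\frac1{\eps^2\pimin}$.
\end{lemma}
\begin{proof}
Let $d_1,\dots,d_n$ be a $C$-splitting of $h$ and put $g_i=h-d_i/C$.
By \eqref{eq:forget}, $hP=\frac1n\sum_ig_iP_i$. Cauchy--Schwarz gives
$$
(hP)(\y)^2\leq
\Biggl(\frac1n\sum_{i,\x}\pi(\x)P_i(\x,\y)\Biggr)
\Biggl(\frac1n\sum_{i,\x}\frac{g_i(\x)^2}{\pi(\x)}P_i(\x,\y)\Biggr),
$$
and the first factor is $(\pi P)(\y)=\pi(\y)$. Dividing by it and summing over $\y$, we get
$$
\|hP\|^2\leq\frac1n\sum_i\|g_i\|^2
=\|h\|^2-\frac2{nC}\Bigl\langle h,\sum_id_i\Bigr\rangle+\frac1{nC^2}\sum_i\|d_i\|^2
\leq\left(1-\frac1{nC}\right)\|h\|^2 .
$$

Now take $h=1_\x-\pi$, so that $\|h\|^2=1/\pi(\x)-1$. Each $hP^t=P^t(\x,\cdot)-\pi$ is zero-sum,
so Cauchy--Schwarz and \eqref{eq:contraction} give
$$
4\tv{P^t(\x,\cdot)-\pi}^2\leq\|hP^t\|^2\leq\frac{e^{-t/(nC)}}{\pimin}.
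$$
For $t=\bigl\lfloor nC\log\frac1{\eps^2\pimin}\bigr\rfloor$ the right-hand side is at most
$e^{1/(nC)}\eps^2<4\eps^2$.
\end{proof}

\subsection{\texorpdfstring{Bounds for all $\beta$}{Bounds for all beta}}

\paragraph{The upper bound.}
We split $h$ by averaging over the players in turn.

\begin{lemma}\label{le:splitting}
Every zero-sum $h$ has a $C$-splitting with $C=\pimax/\pimin$.
\end{lemma}
\begin{proof}
Let $h_0=h$, and let $h_i(\x)$ be the arithmetic mean of $h_{i-1}$ on $L_i(\x)$. Then $h_n$ is
the mean of $h$ on $S$, which is $0$. So the functions $d_i=h_{i-1}-h_i$ are $i$-balanced and add
up to $h$. Since $h_i$ is constant on $i$-lines, $\sum_\x d_i(\x)h_i(\x)=0$, and hence
$\sum_\x d_i(\x)^2=\sum_\x h_{i-1}(\x)^2-\sum_\x h_i(\x)^2$. Summing over $i$,
\[
\sum_i\|d_i\|^2\leq\frac1{\pimin}\sum_{i,\x}d_i(\x)^2
=\frac1{\pimin}\sum_\x h(\x)^2\leq\frac{\pimax}{\pimin}\,\|h\|^2 .\qedhere
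\]
\end{proof}

\begin{theorem}\label{th:main}
For every $n$-player potential game with at most $m$ strategies per player, every $\beta\geq0$
and every $0<\eps<1$, the logit dynamics satisfies
$$
\tm(\eps)\leq n\,e^{\beta\GV}\left(2\log\frac1\eps+\beta\GV+n\log m\right).
$$
In particular, \eqref{eq:original} holds.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{le:contraction} and~\ref{le:splitting} with \eqref{eq:gibbs}.
\end{proof}

\smallskip\noindent{\it Remark.}
The relaxation time bound $2mn\,e^{\beta\GV}$ of \cite[Lemma~3.3]{AFPPP} also follows.
In a potential game the chain is reversible, so its eigenvalues are real. A left eigenvector
with eigenvalue $\lambda\neq1$ is zero-sum, so \eqref{eq:contraction} gives
$\lambda^2\leq1-e^{-\beta\GV}/n$. Thus $1/(1-|\lambda|)\leq2n\,e^{\beta\GV}$.

\paragraph{The lower bound.}
The exponent in Theorem~\ref{th:main} is optimal \cite[Theorem~3.5]{AFPPP}. For completeness we
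prove this too, by the standard union bound behind the bottleneck ratio method
(see~\cite[Chapter~7]{LPW}).

\begin{lemma}\label{le:barrier}
In a potential game, suppose that $B\subseteq S$ meets every path from $\x$ to $\y$, and that
$\Phi\geq\max\{\Phi(\x),\Phi(\y)\}+b$ on $B$, where $b>0$. Then
$\tm(\eps)\geq\frac{1-2\eps}{2|B|}\,e^{\beta b}$.
\end{lemma}
\begin{proof}
Let $t=\tm(\eps)$ and $\z\in\{\x,\y\}$, and note that $\z\notin B$. Stationarity gives
$P^s(\z,B)\leq\pi(B)/\pi(\z)\leq|B|e^{-\beta b}$ for every $s$. So the chain started at $\z$
visits $B$ by time $t$ with probability at most $p=t|B|e^{-\beta b}$.
Let $R$ be the set of profiles joined to $\x$ by a path avoiding $B$. Until it visits $B$, the
chain started at $\x$ stays in $R$ and the chain started at $\y$ stays outside $R$. Hence
$1-2p\leq P^t(\x,R)-P^t(\y,R)\leq2\eps$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $0<l\leq g$, and suppose that $c=\lceil g/l\rceil$ is at most $n/2$. There is a potential
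game on $\{0,1\}^n$ with $\GV=g$ and $\LV=l$ such that, for every $\beta\geq0$,
$$
\tm(\eps)\geq\frac{1-2\eps}{2\binom nc}\,e^{\beta\GV}.
$$
\end{theorem}
\begin{proof}
Let $w(\x)$ be the number of ones in $\x$, let $\Phi=\min\{g,\ lw,\ l(n-w)\}$, and let
$u_i=-\Phi$ for all $i$. The potential is $0$ at the all-zero and all-one profiles, $l$ at their
neighbors, and $g$ on $B=\{\x: w(\x)=c\}$. It takes values in $[0,g]$ and changes by at most $l$
in one step, so $\GV=g$ and $\LV=l$. Every path between the two constant profiles meets $B$,
so Lemma~\ref{le:barrier} applies with $b=g$.
\end{proof}

\subsection{\texorpdfstring{Bounds for large $\beta$}{Bounds for large beta}}
Let $\zeta\geq0$ be the least number such that any two profiles $\x,\y$ are joined by a path on
which $\Phi\leq\max\{\Phi(\x),\Phi(\y)\}+\zeta$. This quantity is the exponential growth rate of
the mixing time of a fixed game \cite[Theorems~3.8 and~3.9]{AFPPP}; for the spectral gap the
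phenomenon goes back to Holley and Stroock~\cite{HS88}. To recover the result we build a
splitting from paths, in the manner of canonical paths~\cite{JS}.

\begin{lemma}\label{le:paths}
In a potential game, every zero-sum $h$ has a $C$-splitting with $C=2|S|^2e^{\beta\zeta}$.
\end{lemma}
\begin{proof}
Fix a minimizer $\x^\star$ of $\Phi$. For each $\x$ choose a path from $\x$ to $\x^\star$,
without repeated profiles, on which $\Phi\leq\Phi(\x)+\zeta$. Let $v_{\x,i}$ be the sum of
$1_\z-1_{\z'}$ over the steps $(\z,\z')$ of this path that change coordinate $i$. Then $v_{\x,i}$
is $i$-balanced and $\sum_iv_{\x,i}=1_\x-1_{\x^\star}$.

The path enters and leaves each profile at most once, so $\sum_iv_{\x,i}(\z)^2$ is at most $2$
on the path and is $0$ elsewhere. Since $\pi(\z)\geq e^{-\beta\zeta}\pi(\x)$ on the path, we have
$\sum_i\|v_{\x,i}\|^2\leq2|S|e^{\beta\zeta}/\pi(\x)$.
The functions $d_i=\sum_\x h(\x)v_{\x,i}$ are $i$-balanced, and they add up to $h$ because $h$ is
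zero-sum. By Cauchy--Schwarz,
\[
\sum_i\|d_i\|^2\leq|S|\sum_\x h(\x)^2\sum_i\|v_{\x,i}\|^2
\leq2|S|^2e^{\beta\zeta}\|h\|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:large}
For every potential game with $\zeta>0$ and every $\beta\geq0$,
$$
\frac{1-2\eps}{2|S|}\,e^{\beta\zeta}\leq\tm(\eps)\leq
2n|S|^2e^{\beta\zeta}\left(2\log\frac1\eps+\beta\GV+n\log m\right).
$$
In particular, for a fixed game and fixed $\eps<1/2$, $\tm(\eps)=e^{\beta\zeta(1+o(1))}$ as
$\beta\to\infty$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas~\ref{le:contraction} and~\ref{le:paths} and \eqref{eq:gibbs}.
By minimality of $\zeta$ there are $\x,\y$ such that every path between them meets
$B=\{\z:\Phi(\z)\geq\max\{\Phi(\x),\Phi(\y)\}+\zeta\}$. Lemma~\ref{le:barrier} gives the lower
bound.
\end{proof}

\section{Games without a potential}\label{sec:general}
In a general game the chain need not be reversible, and the individual matrices $P_i$ need not
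preserve $\pi$. Lemmas~\ref{le:contraction} and~\ref{le:splitting} used neither property: they
rely only on \eqref{eq:forget} and on $\pi P=\pi$. They therefore prove the following.

\begin{theorem}\label{th:general}
For every $n$-player strategic game and every $\beta\geq0$, the logit dynamics satisfies
$$
\tm(\eps)\leq n\,\frac{\pimax}{\pimin}\,\log\frac1{\eps^2\pimin}.
$$
The same bound holds for every chain $P=\frac1n\sum_iP_i$ on $S$ with a positive stationary
distribution~$\pi$, provided that each $P_i$ is stochastic and $P_i(\x,\cdot)$ does not depend
on~$x_i$.
\end{theorem}

\section{Conclusions and open problems}
The bound \eqref{eq:original} rests on two facts: an updating player forgets her old strategy,
and the stationary probabilities are within a factor $e^{\beta\GV}$ of each other.

Two questions remain. First, Theorem~\ref{th:general} is stated in terms of $\pi$, and it would
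be useful to find classes of games without a potential for which $\pimax/\pimin$ can be estimated
well from the payoffs. Second, for potential games the entropy method replaces $\log(1/\pimin)$
by $\log\log(1/\pimin)$. We do not know whether an argument as short as the one above achieves
this, or whether the improvement holds for all games.

\end{document}
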